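# Taking Turns at Random: Tight Ex-Ante Guarantees for Round Robin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much envy remains, in expectation, when agents pick indivisible items in round-robin fashion from a uniformly random starting order. Our main result is that this procedure is ex-ante $\frac23$-envy-free for additive valuations. The constant is optimal, and it closes a gap left open by Connor et al. (2026). For submodular valuations, we show that the optimal constant is $\frac25$, and that it is $\sqrt2-1$ if the order is redrawn in every round. The key lemma is stated in terms of stochastic coverage, a notion introduced by Feldman, Mauras, Narayan and Ponitka for randomized envy cycles.

## 1 Introduction

Round robin divides a set $M$ of indivisible items among $n$ agents. The agents are ordered, and they repeatedly take their favorite remaining item in this order. For additive valuations, the resulting allocation $X=(X_1,\dots,X_n)$ is envy-free up to one item (EF1) [6].

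Since an early position is an advantage, it is customary to draw the order uniformly at random. We call this procedure *randomized round robin* (RRR). Although it treats the agents symmetrically, an agent may prefer another agent's lottery to her own. This happens even when there is only one round, in which case RRR is *random serial dictatorship* (RSD) [4].

**Approximate ex-ante fairness.** A random allocation is *ex-ante $\alpha$-envy-free* ($\alpha$-EF) if $\mathbb E[v_i(X_i)]\ge\alpha\cdot\mathbb E[v_i(X_j)]$ for all agents $i$ and $j$. Feldman et al. [8] showed that RSD guarantees at most $\alpha=1/\sqrt2$, and Connor et al. [7] proved that it does guarantee this much. They obtained the same constant for additive valuations under *iterated RSD*, which draws a fresh order in every round.

For RRR, they placed the envy ratio $1/\alpha$ between $1.5$ and about $1.707$. Thus the best guarantee was known to lie between about $0.586$ and $\frac23$. For submodular valuations, they gave constant upper and lower bounds for both procedures, with a gap in each case.

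**Our contribution.** We address the question that these results leave open.

> **Main Question:** What is the exact ex-ante guarantee of randomized round robin?

> **Main Result (Theorem 1):** RRR is ex-ante $\frac23$-EF for additive valuations and ex-ante $\frac25$-EF for submodular valuations. Neither constant can be improved.

The result has three further features.

1. The additive guarantee is ordinal. For every value threshold, the expected number of items above that threshold in an agent's bundle is at least $\frac23$ of the expected number in any other bundle.
2. The guarantee for an agent assumes nothing about how the others choose after the first round.
3. The proof extends to every draft whose later orders are fixed rearrangements of the first, such as the snake draft. It then gives the constants $\frac35$ and $\frac38$ (Proposition 3.6), which we do not claim to be tight.

We also close the gap for iterated RSD.

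> **Iterated RSD (Theorem 2):** For submodular valuations, the exact ex-ante guarantee of iterated RSD is $\sqrt2-1$.

The optimal constants, over all numbers of agents and items, are therefore as follows.

| | Additive | Submodular |
|---|---|---|
| RRR | $2/3$ (Theorem 1) | $2/5$ (Theorem 1) |
| Iterated RSD | $1/\sqrt2$ [7] | $\sqrt2-1$ (Theorem 2) |

### 1.1 Our Techniques

In RRR, the first round uses up all the randomness. The later rounds therefore cannot be analyzed as fresh copies of RSD.

Feldman et al. [8] also had to compare two agents across dependent steps. They split the envied bundle into parts and showed that several copies of the envious agent's outcome *stochastically cover* these parts. This lets outcomes in which she does well pay for outcomes in which she does badly, one value threshold at a time. A *separation* property, that she prefers what she holds to the items left behind, controls the part that cannot be charged directly. Our argument for round robin has a similar shape, and we state it in their terms. Their sampling of envy cycles is not needed here.

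**Covering the picks.** We show that three copies of agent $i$'s picks cover two copies of agent $j$'s picks. By separation, $j$ gets at most one more item above a given threshold than $i$ does, and only if $j$ precedes $i$.

**Paying for the extra item.** We pair each order with the order in which $i$ and $j$ trade places. A pair can fail to pay for itself only if $j$'s first pick causes all items above the threshold to disappear in the first round. But when $j$ picks from such a position, she never obtains a second item above the threshold, wherever $i$ is placed. This creates a surplus in other pairs, and a count shows that the surplus is sufficient.

**Tight submodular instances.** Submodularity increases the envy ratio by at most one in our analysis. To attain this bound, $j$ must collect substitutes for exactly those items that $i$ received. We cut the substitutes into tiny pieces and have the remaining agents remove the pieces that $i$ could still use.

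### 1.2 Related Work

**Best-of-Both-Worlds Fairness.** Aziz et al. [2] showed that ex-ante envy-freeness and ex-post EF1 are compatible for additive valuations. Feldman et al. [8] and Kavitha et al. [10] obtained approximate guarantees for broader classes. Panchapakesan and Vaish [11] related the existence of such lotteries to subsidies. These lotteries are constructed from the agents' preferences, whereas RRR only asks agents to pick.

**Picking Sequences.** The closest work to ours is that of Connor et al. [7]. The additive impossibility at $\frac23$ and the one-round guarantee of $1/\sqrt2$ are theirs, and we include proofs only for completeness. The positive half of Theorem 2 is a routine consequence of their one-round guarantee. Amanatidis et al. [1] studied the ex-post fairness of round robin for submodular valuations. Budish and Cantillon [5] studied the snake draft in course allocation. Lemma 3.2 is a standard fact from the analysis of online matching [3, 9].

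## 2 Preliminaries

There are $n\ge2$ agents. Each agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(g)=v_i(\{g\})$ and $v_i(g\mid S)=v_i(S\cup\{g\})-v_i(S)$. The valuation is

- *additive* if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$;
- *submodular* if $v_i(g\mid S)\ge v_i(g\mid T)$ whenever $S\subseteq T$ and $g\notin T$.

All valuations in this paper are submodular.

**Drafts.** A draft proceeds in rounds, and every agent has one turn in each round. On her turn, an agent takes an available item of maximum marginal value with respect to her current bundle. She breaks ties by a fixed personal order on $M$. Once the items run out, all further turns are skipped. In particular, each agent's first pick follows a fixed strict ranking of the items.

RRR draws one uniformly random order and uses it in all rounds. Iterated RSD draws an independent uniformly random order for each round.

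**Stochastic coverage.** We use the following notion of Feldman et al. [8].

**Definition 2.1.** Let $U$ and $V$ be finite collections of non-negative random variables, with repetitions allowed. We write $U\succeq_{\rm SC}V$ if
$$\sum_{x\in U}\mathbb P[x\ge t]\ \ge\ \sum_{y\in V}\mathbb P[y\ge t]\qquad\text{for all }t>0.$$

Integrating over $t$ shows that $U\succeq_{\rm SC}V$ implies $\sum_{x\in U}\mathbb E[x]\ge\sum_{y\in V}\mathbb E[y]$.

## 3 Our Main Result: Ex-Ante $\frac23$-EF for Randomized Round Robin

**Theorem 1.** *RRR is ex-ante $\frac23$-EF for additive valuations and ex-ante $\frac25$-EF for submodular valuations. Neither constant can be replaced by a larger one.*

This section proves the two guarantees. Their tightness is proved in Section 4.

Fix distinct agents $i$ and $j$. Let $x_r$ be the marginal value that $i$ gains in round $r$. Let $y_r=v_i(g\mid X_i)$, where $g$ is the item that $j$ takes in round $r$ and $X_i$ is the *final* bundle of $i$. For a skipped turn, the corresponding variable is $0$. Put $G=(x_r)_{r\le|M|}$ and $H=(y_r)_{r\le|M|}$.

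We have $\sum_r x_r=v_i(X_i)$. If $v_i$ is additive, then $\sum_r y_r=v_i(X_j)$. In general, monotonicity and submodularity give
$$v_i(X_j)\ \le\ v_i(X_i\cup X_j)\ \le\ v_i(X_i)+\sum_r y_r. \tag{1}$$

### 3.1 A Single Order

Fix a threshold $t>0$, and define
$$a=|\{r:x_r\ge t\}|,\qquad b=|\{r:y_r\ge t\}|.$$
Call an item $g$ *large* if $v_i(g)\ge t$.

**Lemma 3.1 (Separation).** *Every outcome of a draft satisfies the following.*

1. *We have $a\ge1$ if and only if a large item is available at $i$'s first turn.*
2. *The bundle $X_j$ contains at least $b$ large items.*
3. *We have $b\le a+1$, with equality only if $j$ precedes $i$ in round $a+1$.*

*Proof.* By submodularity, an item with marginal value at least $t$ is large. This proves (2) and one direction of (1). For the other direction, note that $i$'s first pick maximizes $v_i(g)$ among the available items.

For (3), choose $r\le a+1$ with $x_r<t$. At $i$'s turn in round $r$, every available item has marginal value below $t$ with respect to her current bundle. Hence every item that $j$ takes afterwards has marginal value below $t$ with respect to $X_i$. So $b$ is at most the number of turns that $j$ has before $i$'s turn in round $a+1$. This number is $a+1$ if $j$ precedes $i$ in that round, and $a$ otherwise. $\square$

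### 3.2 Comparing Different Orders

All our comparisons between orders concern the first round only.

**Lemma 3.2 (Insertion).** *Consider a sequence of agents who each pick once according to a strict ranking. Insert one more agent into the sequence. At every point after her turn, the available items form a subset of those available at the same point without her, and at most one item is missing.*

*Proof.* The claim holds immediately after her turn. Let $A'\subseteq A$ be the available sets with and without her, where $|A\setminus A'|\le1$, and consider the next agent. If $A'$ is empty, the claim clearly persists.

Otherwise, let $g$ be the next agent's favorite item in $A$. If $g\in A'$, she takes $g$ in both runs. If $g\notin A'$, then $A'\subseteq A\setminus\{g\}$ already. In both cases the inclusion is preserved, and both sets lose one item. $\square$

For the rest of this subsection, condition on the relative order of the $n-2$ agents other than $i$ and $j$. An agent is in *slot* $s\in\{0,\dots,n-2\}$ if exactly $s$ of these agents precede her.

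Each pair of slots $(s,s')$ with $s\le s'$ describes two orders. In one of them, $i$ *leads*: she is in slot $s$, and $j$ comes after her in slot $s'$. In the other, their places are exchanged and $j$ leads. This lists each of the $n(n-1)$ equally likely orders exactly once.

Run the first round without $i$ and $j$, and let $\ell_s$ be the number of large items left after $s$ turns. The sequence $\ell_s$ is non-increasing.

**Definition 3.3 (Types of slots).** A slot $s$ is *plentiful* if $\ell_s\ge2$, *scarce* if $\ell_s=1$, and *empty* if $\ell_s=0$. A plentiful slot $s$ is *draining* if the first round, run with $j$ in slot $s$ and without $i$, leaves no large item.

**Lemma 3.4.** *The following statements hold.*

1. *If $i$ is in a plentiful slot, then $a\ge1$.*
2. *If $j$ is in slot $s$, then $b\le\ell_s$.*
3. *If $i$ leads from a scarce slot, then $a\ge1$ and $b=0$.*
4. *If $j$ leads from a plentiful slot that is not draining, then $a\ge1$.*
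5. *If $j$ is in a draining slot, then $b\le1$.*

*Proof.* In an order of the pair $(s,s')$, the leader sees exactly $\ell_s$ large items at her first turn. By Lemma 3.2, the other agent sees at least $\ell_{s'}-1$ and at most $\ell_{s'}$ of them. Together with Lemma 3.1, this proves (1) and (2).

In (3), agent $i$ takes the only remaining large item before $j$ has a turn.

In (4), the first round agrees with the run without $i$ until $i$'s turn. Some large item survives that entire run, so it is available to $i$.

For (5), insert $i$ into the run that defines a draining slot. By Lemma 3.2, no large item survives the first round, regardless of her position. Thus only $j$'s first pick can be large. $\square$

### 3.3 The Coverage Argument

**Lemma 3.5 (Key Lemma).** *Under RRR, it holds that $(G,G,G)\succeq_{\rm SC}(H,H)$.*

*Proof.* Fix $t>0$. We must show that $\mathbb E[3a-2b]\ge0$. Call $3a-2b$ the *surplus* of an order. We condition on the relative order of the other agents and show that the surpluses of the $n(n-1)$ orders have a non-negative sum.

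All rounds use the same order. Hence, by Lemma 3.1(3), the surplus is at least $a$ when $i$ leads and at least $a-2$ when $j$ leads. Consider a pair $(s,s')$. Since $\ell_s\ge\ell_{s'}$, the following cases are exhaustive.

*Case 1: both slots are plentiful.* By Lemma 3.4(1), both orders have $a\ge1$. Their total surplus is at least $1-1=0$. If $s$ is draining, then $b\le1$ when $j$ leads, by Lemma 3.4(5). In that case the total is at least $1+1=2$.

*Case 2: $s$ is plentiful and $s'$ is scarce.* The surplus is at least $1$ when $i$ leads. When $j$ leads, it is at least $-2$, and by Lemma 3.4(4) it is at least $-1$ unless $s$ is draining. The total is therefore at least $-1$ if $s$ is draining, and at least $0$ otherwise.

*Case 3: $s$ is scarce, or $s$ is plentiful and $s'$ is empty.* When $i$ leads, Lemma 3.4(1)–(3) gives $a\ge1$ and $b=0$. The total is at least $3-2=1$.

*Case 4: both slots are empty.* Both orders have $b=0$, so the total is non-negative.

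Let $d$ be the number of draining slots and $k$ the number of scarce slots. Only the $dk$ pairs of a draining and a scarce slot can have a negative total, and each has total at least $-1$. There are $d(d+1)/2$ pairs of draining slots, each with total at least $2$. There are $k(k+1)/2$ pairs of scarce slots, each with total at least $1$. The sum of all surpluses is therefore at least
$$d^2+\frac{k^2}{2}-dk\ =\ \Big(d-\frac k2\Big)^2+\frac{k^2}{4}\ \ge\ 0.\qquad\square$$

*Proof of the guarantees in Theorem 1.* Lemma 3.5 gives
$$\mathbb E\Big[\sum_r y_r\Big]\ \le\ \frac32\,\mathbb E\Big[\sum_r x_r\Big]\ =\ \frac32\,\mathbb E[v_i(X_i)].$$
For additive valuations, the left-hand side equals $\mathbb E[v_i(X_j)]$. For submodular valuations, inequality (1) yields $\mathbb E[v_i(X_j)]\le\frac52\,\mathbb E[v_i(X_i)]$. $\square$

The only property of the agents other than $i$ used in this proof is that their first picks follow fixed rankings.

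### 3.4 Other Drafts

A *balanced draft* is specified by fixed permutations $\pi_2,\pi_3,\dots$ of $\{1,\dots,n\}$. The first order is uniformly random, and the agent in position $p$ of that order has position $\pi_r(p)$ in round $r$. For example, the snake draft reverses the order in every round.

**Proposition 3.6.** *Every balanced draft is ex-ante $\frac35$-EF for additive valuations and ex-ante $\frac38$-EF for submodular valuations.*

The proof uses the same four cases and is deferred to Appendix A.

## 4 Tight Instances and Iterated RSD

### 4.1 Additive Valuations

We describe our additive instances by lists. Each agent has an ordered list of items and takes the first available item on it. If there is none, she takes a *junk* item. Junk items appear on no list, and there are enough of them for the first two rounds.

Agent 1 values every item on her list at $1$ and breaks ties in list order. The other agents have positive, decreasing values along their lists. All remaining values are zero, and ties at zero are broken in favor of junk. We call agents $3,\dots,n$ the *helpers*.

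Let $L$ be the set of items on agent 1's list. In such a *list instance*, we write $a=|X_1\cap L|=v_1(X_1)$ and $b=|X_2\cap L|=v_1(X_2)$.

**Example 4.1 (RRR).** Agent 1 has the list $(g,h,z)$ and agent 2 has the list $(g,z)$. Each helper $k$ has the list $(c_k,h)$, where $c_k$ is her own private item.

In the first round, the helpers take their private items.

- If agent 2 precedes agent 1, then agent 2 takes $g$ and agent 1 takes $h$. In the second round, agent 2 takes $z$. So $(a,b)=(1,2)$.
- If agent 1 precedes agent 2, then agent 1 takes $g$ and agent 2 takes $z$. In the second round, a helper takes $h$ unless agent 1 is first in the order, in which case agent 1 takes it.

Thus $\mathbb E[a]=1+\frac1n$ and $\mathbb E[b]=\frac32$.

**Example 4.2 (Iterated RSD; adapted from [8]).** Let $p=\sqrt2-1$ and $k=\lfloor pn\rfloor$, with $n$ large. Agent 1 has the list $(g,h)$, agent 2 has the list $(h)$, and every helper has the list $(c_1,\dots,c_k,g)$.

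Both $g$ and $h$ are taken in the first round. Agent 1 gets $g$ if she precedes the $(k+1)$-st helper, which has probability tending to $p$. She gets $h$ if she comes after this helper and before agent 2, which has probability tending to $(1-p)^2/2$. In all other cases, agent 2 gets $h$. Hence
$$\mathbb E[a]\to\frac{1+p^2}{2}=2-\sqrt2,\qquad \mathbb E[b]\to1-\frac{(1-p)^2}{2}=2\sqrt2-2,$$
and $\mathbb E[b]/\mathbb E[a]\to\sqrt2$.

### 4.2 Submodular Valuations

We first observe that a submodular agent can be made to follow a script that depends on her earlier picks.

**Lemma 4.3 (Scripts).** *For every round $r$, fix a set $Q_r\subseteq M$, and fix a strict ranking $\succ_{r,J}$ of $M$ for every $J\subseteq Q_r$. There is a monotone submodular valuation with the following property. If no item of $Q_r$ is available in round $r$, then an agent with this valuation and current bundle $S$ takes the best available item under $\succ_{r,\,S\cap Q_r}$.*

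*Proof.* Represent $\succ_{r,J}$ by distinct scores $\rho_{r,J}(g)$, with higher scores for better items. Set $v(\emptyset)=0$. For $|T|=r\ge1$, set
$$v(T)=\sqrt r+\delta\sum_{g\in T}\rho_{r,\,T\cap Q_r}(g).$$
At $\delta=0$, all marginal values are positive, and they strictly decrease as the bundle grows. There are finitely many such inequalities, so $v$ is monotone and submodular for small $\delta>0$.

In round $r$, the agent's bundle $S$ has $r-1$ items, and every available item $g$ lies outside $Q_r$. Thus $v(S\cup\{g\})$ equals $\delta\rho_{r,\,S\cap Q_r}(g)$ plus a term that does not depend on $g$. $\square$

The next lemma shows that the additional term in inequality (1) is necessary.

**Lemma 4.4 (Lifting).** *Consider RRR or iterated RSD on a list instance with $n\ge4$ and $|L|\le3$. Suppose that all items of $L$ are always taken within two rounds. Then there is a submodular instance with the same agents such that, for every realization of the orders,*
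$$v_1(X_1)\le a+O(1/n)\qquad\text{and}\qquad v_1(X_2)\ge a+b.$$
*Here $a$ and $b$ refer to the list instance under the same orders, and the implied constant is absolute.*

*Proof.* For each $e\in L$, add a set $P_e$ of $n^2$ *pieces* and a set $S_e$ of $n-2$ *signals*. Add enough junk to last through all the stages below. Agent 1 has the valuation
$$v_1(T)=\sum_{e\in L}\min\Big\{1,\ \mathbf 1[e\in T]+\frac{|T\cap P_e|}{n^2}\Big\}.$$
This is a sum of budget-additive functions, so it is monotone and submodular. She breaks ties within $L$ in list order, and ties at zero in favor of junk.

Consequently, agent 1 follows her list while an item of $L$ is available. After that, she takes pieces belonging to items of $L$ that she does not hold. If there are none, she takes junk.

The other agents follow the script below. An agent takes junk whenever she has no instruction or the prescribed items are unavailable.

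1. For two rounds, they follow their lists.
2. For each $e\in L$ in turn, there are $n-2$ rounds. In them, an agent other than agent 1 who holds $e$ takes signals from $S_e$.
3. For each $e\in L$ in turn, there is one round. In it, every helper takes a signal from $S_e$.
4. For each $e\in L$ in turn, there are $\lceil n^2/(n-3)\rceil$ rounds. In them, every helper who holds no signal from $S_e$ takes pieces from $P_e$.
5. For $3n^2$ rounds, agent 2 takes pieces.

Stage 1 allocates $L$ exactly as in the list instance. The instructions of Stage 2 depend only on an agent's items from $L$, and all of $L$ is gone by then. The instructions of Stage 4 depend only on her signals, and all signals are gone after Stage 3. The other instructions do not depend on her bundle. So Lemma 4.3 realizes the script with submodular valuations.

Fix $e\in L$, and first suppose that agent 1 holds $e$. Then nobody touches $S_e$ in Stage 2, and each of the $n-2$ helpers gets one of its signals in Stage 3. No helper takes a piece of $P_e$ in Stage 4, and these pieces have no marginal value for agent 1. So agent 2 collects all of $P_e$ in Stage 5. Agent 2 also holds $b$ other items of $L$, which gives $v_1(X_2)\ge a+b$.

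Now suppose that another agent holds $e$. That agent takes all of $S_e$ in Stage 2. At least $n-3$ helpers then hold no signal from $S_e$, so $P_e$ is exhausted by the end of Stage 4. Stages 1–4 last $O(n)$ rounds in total. Therefore agent 1 collects only $O(n)$ pieces that add to her value, each worth $1/n^2$. This gives $v_1(X_1)\le a+O(1/n)$. $\square$

*Proof of tightness in Theorem 1.* In Example 4.1, the ratio $\mathbb E[v_1(X_1)]/\mathbb E[v_1(X_2)]$ equals $\frac23(1+\frac1n)$. Applying Lemma 4.4 to this example gives a submodular instance with
$$\mathbb E[v_1(X_1)]\le1+O(1/n)\qquad\text{and}\qquad\mathbb E[v_1(X_2)]\ge\tfrac52.$$
Both claims follow by letting $n\to\infty$. $\square$

### 4.3 Iterated RSD

We use the one-round guarantee of Connor et al. A short proof appears in Appendix A.

**Lemma 4.5 ([7]).** *Suppose that the agents pick once each, in a uniformly random order, according to strict rankings. Let $u\ge0$ be item values such that agent $i$'s ranking is non-increasing in $u$. Then, for every agent $j$, the expected $u$-value of $j$'s pick is at most $\sqrt2$ times that of $i$'s pick. A skipped turn has value zero.*

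**Theorem 2.** *Iterated RSD is ex-ante $(\sqrt2-1)$-EF for submodular valuations. The constant cannot be replaced by a larger one.*

*Proof.* Define $x_r$ and $y_r$ as in Section 3. Condition on the first $r-1$ rounds, and let $S$ be the current bundle of agent $i$. Round $r$ is then a run of RSD on the remaining items, with rankings determined by the current bundles.

Apply Lemma 4.5 with $u(g)=v_i(g\mid S)$. By submodularity, $y_r$ is at most the $u$-value of $j$'s pick. Hence $\mathbb E[y_r]\le\sqrt2\,\mathbb E[x_r]$. Summing over the rounds and using (1), we obtain
$$\mathbb E[v_i(X_j)]\le(1+\sqrt2)\,\mathbb E[v_i(X_i)].$$
This is the guarantee, since $1/(1+\sqrt2)=\sqrt2-1$.

For tightness, apply Lemma 4.4 to Example 4.2. The resulting instances satisfy
$$\frac{\mathbb E[v_1(X_2)]}{\mathbb E[v_1(X_1)]}\ \ge\ \frac{\mathbb E[a]+\mathbb E[b]}{\mathbb E[a]+O(1/n)}\ \longrightarrow\ 1+\sqrt2.\qquad\square$$

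**Remark 4.6.** The tight instances do not depend on ties. Each agent's tie-breaking order can be encoded by adding an arbitrarily small additive valuation. This preserves the valuation class and all the picks.

## 5 Concluding Remarks

Together with [7], our results determine the worst-case ex-ante envy of RRR and iterated RSD for additive and submodular valuations. In both classes, reusing one order instead of redrawing it raises the envy ratio by exactly $\frac32-\sqrt2$. Two questions remain.

First, the exact guarantee of the snake draft is open. For additive valuations it lies between $\frac35$ and $1/\sqrt2$, by Proposition 3.6 and Example 4.2. These bounds do not decide whether reversing the order improves on round robin.

Second, our instances approach the optimal constants only as $n$ grows. It would be interesting to determine the guarantees for each fixed number of agents.

## References

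[1] G. Amanatidis, G. Birmpas, P. Lazos, S. Leonardi, and R. Reiffenhäuser. Round-robin beyond additive agents: Existence and fairness of approximate equilibria. *EC*, 2023.

[2] H. Aziz, R. Freeman, N. Shah, and R. Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. *Operations Research*, 2024.

[3] B. Birnbaum and C. Mathieu. On-line bipartite matching made simple. *SIGACT News*, 2008.

[4] A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory*, 2001.

[5] E. Budish and E. Cantillon. The multi-unit assignment problem: Theory and evidence from course allocation at Harvard. *American Economic Review*, 2012.

[6] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 2019.

[7] F. Connor, M. Dupré la Tour, L.-R. Langevin, V. V. Narayan, N. Ndiaye, N. Rahman, and A. Vetta. Random serial dictatorship is $\sqrt2$-envy-free. Preprint, 2026.

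[8] M. Feldman, S. Mauras, V. V. Narayan, and T. Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. arXiv:2304.03706, 2023.

[9] R. M. Karp, U. V. Vazirani, and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[10] T. Kavitha, S. Panchapakesan, R. Vaish, V. Viswanathan, and J. Yadav. Best-of-both-worlds guarantees with fairer endings. arXiv:2507.16209, 2025.

[11] S. Panchapakesan and R. Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994, 2026.

## A Omitted Proofs

In both proofs, we fix a threshold $t>0$ and the relative order of the agents other than $i$ and $j$. We then follow the four cases of Lemma 3.5.

*Proof of Proposition 3.6.* Lemmas 3.1 and 3.4 hold for every balanced draft. Define the surplus of an order as $5a-3b$. By Lemma 3.1(3), it is at least $2a-3$.

*Case 1.* Both orders have $a\ge1$, so each has surplus at least $-1$. The two orders exchange the positions of $i$ and $j$, so in one of them $i$ precedes $j$ in round 2. In that order, either $a=1$ and $b\le1$, or $a\ge2$. Its surplus is thus at least $1$, and the total is non-negative. If both slots are draining, then both orders have $b\le1$, and the total is at least $4$.

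*Case 2.* When $i$ leads, we have $a\ge1$, and $b\le1$ by Lemma 3.4(2). So the surplus is at least $2$. When $j$ leads, it is at least $-3$, and at least $-1$ unless $s$ is draining. The total is at least $-1$ if $s$ is draining, and it is positive otherwise.

*Cases 3 and 4.* The totals are at least $5-3=2$ and at least $0$, respectively.

With $d$ draining and $k$ scarce slots, the sum of all surpluses is at least $2d^2+k^2-dk\ge0$. Hence five copies of $G$ cover three copies of $H$, and
$$\mathbb E\Big[\sum_r y_r\Big]\le\frac53\,\mathbb E[v_i(X_i)].$$
This is the additive guarantee. The submodular guarantee follows from (1). $\square$

*Proof of Lemma 4.5.* Call an item $g$ large if $u(g)\ge t$. Let $a,b\in\{0,1\}$ indicate whether $i$ and $j$, respectively, pick a large item. Lemma 3.4(1)–(3) holds with the same proof. Define the surplus of an order as $\sqrt2\,a-b$.

The total surplus of a pair is at least

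- $2(\sqrt2-1)$ in Case 1;
- $(\sqrt2-1)-1=-\sqrt2(\sqrt2-1)$ in Case 2;
- $\sqrt2-1$ in Case 3;
- $0$ in Case 4.

With $q$ plentiful and $k$ scarce slots, the sum of all surpluses is at least
$$(\sqrt2-1)\Big(q^2+\frac{k^2}{2}-\sqrt2\,qk\Big)=(\sqrt2-1)\Big(q-\frac{k}{\sqrt2}\Big)^2\ge0.$$
Thus $\mathbb E[b]\le\sqrt2\,\mathbb E[a]$ for every $t>0$. Integrating over $t$ proves the lemma. $\square$
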